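\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\uu}{\mathcal U}
\newcommand{\vv}{\mathcal V}
\newcommand{\uuu}{\overline{\mathcal U}}
\newcommand{\uuuq}{\overline{\mathcal U_q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the structure theorem for univoque sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uu_q$ be the set of numbers with exactly one expansion in base $q\in(1,M+1]$ with digits $0,1,\ldots,M$, and let $\vv_q$ be the set of numbers with at most one doubly infinite expansion. De Vries, Komornik and Loreti determined, for all $M$ and $q$, the closure of $\uu_q$, the topology of $\vv_q\setminus\uu_q$, and the expansions of its elements. We give a short, self-contained proof of these results. The isolated points of $\vv_q$ are found by a translation argument, and Baire's theorem then gives the closure of $\uu_q$. No lexicographic characterization of expansions or of bases is used.
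\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{s1}

Expansions in non-integer bases were introduced by R\'enyi \cite{R}. Fix a positive integer $M$, and call $0,1,\ldots,M$ the \emph{digits}. A sequence $c=(c_i)$ of digits is an \emph{expansion} of $x$ in base $q\in(1,M+1]$ if
\begin{equation*}
x=\pi_q(c):=\sum_{i=1}^{\infty}\frac{c_i}{q^i}.
\end{equation*}
The numbers that have an expansion fill the interval $J_q:=[0,M/(q-1)]$.

The study of unique expansions began with the work of Erd\H os, Horv\'ath, Jo\'o and Komornik \cite{EHJ,EJK}. For $M<q\le M+1$, the topology of the set of bases in which $1$ has only one expansion was described in \cite{KL}, and that of the set of numbers with only one expansion in a given base in \cite{DK}. De Vries, Komornik and Loreti removed the restriction $q>M$ in \cite{DKL1,DKL2}. Our aim is to give a simpler proof of the main result of \cite{DKL2}, a trichotomy stated there as Theorems 1.2, 1.4 and 1.5.

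We keep the notation of \cite{DKL2}. The \emph{reflection} $\overline c$ of a word or sequence $c$ is obtained by replacing each digit $d$ by $M-d$. It turns the expansions of $x$ into those of
\begin{equation*}
\ell(x):=\frac{M}{q-1}-x.
\end{equation*}
The words $w^+$ and $w^-$ are obtained from $w$ by raising and lowering its last digit by one. A sequence is \emph{finite} if it has a last nonzero digit; all other sequences, including $0^\infty$, are \emph{infinite}. We call $c$ \emph{doubly infinite} if $c$ and $\overline c$ are both infinite. The \emph{greedy} expansion $b(x,q)$ is the lexicographically largest expansion of $x$, and the \emph{quasi-greedy} expansion $a(x,q)$ is the largest infinite one. We write $\alpha=(\alpha_i):=a(1,q)$. The sets to be studied are
\begin{align*}
\uu_q&:=\set{x\in J_q\ :\ x\text{ has exactly one expansion}},\\
\vv_q&:=\set{x\in J_q\ :\ x\text{ has at most one doubly infinite expansion}}.
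\end{align*}
Let $\uu$ be the set of bases in which $1$ has exactly one expansion, $\uuu$ its topological closure, and $\vv$ the set of bases in which $1$ has exactly one doubly infinite expansion. We will see that $\uu\subseteq\uuu\subseteq\vv$.

The next five statements are due to de Vries, Komornik and Loreti \cite{DKL2}.

\begin{theorem}\label{t1}
Let $q\in\uuu$.
\begin{enumerate}[\upshape (i)]
\item The closure of $\uu_q$ is $\vv_q$.
\item The set $\vv_q\setminus\uu_q$ is countably infinite and dense in $\vv_q$.
\item The number of expansions of each $x\in\vv_q\setminus\uu_q$ is $2$ if $q\in\uu$, and $\aleph_0$ otherwise.
\end{enumerate}
\end{theorem}

For a more precise description, split $\vv_q\setminus\uu_q$ into the set $A_q$ of its points with a finite greedy expansion and the set $B_q$ of the remaining points.

\begin{proposition}\label{p1}
Let $q\in\uuu$.
\begin{enumerate}[\upshape (i)]
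\item For $q=M+1$, the set $A_q$ is dense in $\vv_q=[0,1]$ and $B_q$ is empty.
\item For $q<M+1$ we have $B_q=\ell(A_q)$, and each of these two sets $A_q,B_q$ is dense in $\vv_q$. If $x\in B_q$, then $\overline\alpha$ is a tail of $b(x,q)$.
\item Let $x\in A_q$ and $b(x,q)=b_1\cdots b_n0^\infty$ with $b_n>0$. The other expansions of $x$ are the sequences $(b_1\cdots b_n)^-d$, where $d$ runs over the expansions of $1$. The expansions of the points of $B_q$ are obtained from those of the points of $A_q$ by reflection.
\end{enumerate}
\end{proposition}

In the next theorem $k$ is the least positive integer with $\alpha_{k+1}\alpha_{k+2}\cdots=\overline\alpha$. Its existence, and the equality $\min\vv=1+M/2$ for even $M$, are part of Lemma \ref{l61}.

\begin{theorem}\label{t2}
Let $q\in\vv\setminus\uuu$.
\begin{enumerate}[\upshape (i)]
\item Both $\uu_q$ and $\vv_q$ are closed.
\item The set $\vv_q\setminus\uu_q$ is countably infinite, discrete, and dense in $\vv_q$.
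\item If $x\in\vv_q\setminus\uu_q$, then $b(x,q)$ is finite and $x$ has exactly $\aleph_0$ expansions.
\item For such an $x$, write $b(x,q)=b_1\cdots b_n0^\infty$ with $b_n>0$. The following is a complete list of the other expansions of $x$:
\begin{enumerate}[\upshape (a)]
\item the $\aleph_0$ sequences $(b_1\cdots b_n)^-d$, where $d$ is an expansion of $1$;
\item $b_1\cdots b_{n-1}(b_n-2)M^\infty$, provided that $M$ is even, $q=\min\vv$ and $b_n\ge2$;
\item $(b_1\cdots b_{n-k})^-M^\infty$, provided that
\begin{equation}\label{e11}
n>k,\quad b_{n-k}>0\qtq{and}b_{n-k+1}\cdots b_n=\overline{(\alpha_1\cdots\alpha_k)^-}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
For $q\in(1,M+1]\setminus\vv$ the sets $\uu_q$, $\uuuq$ and $\vv_q$ coincide.
\end{theorem}

\begin{corollary}\label{c1}
For $q\in(1,M+1]$ we have
\begin{equation*}
q\in\uuu\iff\uu_q\text{ is not closed}\iff1\in\uuuq.
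\end{equation*}
\end{corollary}

The proof in \cite{DKL2} starts from lexicographic characterizations of expansions in the style of Parry \cite{P}. It takes from \cite{DKL1} the characterizations of $\uuu$ and $\vv$, two results on the choice of suitable prefixes, and the lists of all expansions of $1$. It then constructs two families of approximating sequences, and finds the expansions of the points of $\vv_q\setminus\uu_q$ by separate case analyses for $q\in\uuu$ and $q\in\vv\setminus\uuu$.

We argue with real numbers instead. For $q<M+1$, the set $\vv_q$ consists of the points whose orbit under a piecewise affine map avoids $M$ open intervals, called holes. Everything follows from three facts about such an orbit.
\begin{itemize}
\item Each visit to a left or right endpoint of a hole gives one additional expansion, and all additional expansions arise in this way.
\item Left endpoints are mapped to $1$, and right endpoints to $\ell(1)$.
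\item If $1\in\vv_q$, then a point is isolated in $\vv_q$ exactly when its orbit visits endpoints of both kinds.
\end{itemize}
Consequently, the countable set $\vv_q\setminus\uu_q$ is either empty, or it is the set of isolated points of $\vv_q$, or else $\vv_q$ is perfect. In the last case $\uu_q$ is dense in $\vv_q$ by Baire's theorem. This is the only theorem that we quote. Even the description of $\uuu$, which \cite{DKL2} takes from \cite{DKL1}, is proved below.

\begin{remarks}
Several ingredients come from earlier work.
\begin{enumerate}[\upshape (i)]
\item The closures of the holes are the familiar \emph{switch regions}, and it is standard to describe unique expansions by orbits avoiding them; see \cite{GS,DaKr,B}. Baker, Dajani and Jiang \cite{BDJ} showed that the unique codings form a subshift of finite type if the endpoints of the switch regions are eventually mapped into the interiors of these regions. This is the situation of Theorem \ref{t3}. For $M=1$, Jiang and Dajani \cite{JD} characterized the finite type property by a condition on the orbit of $1$, which is the negation of the condition in our Proposition \ref{p41}.
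\item Komornik, Li and Zou \cite{KLZ} extended the case $M=1$ of the above theorems to double-base expansions, by lexicographic methods. Our symmetric pair of sets $A_q$, $C_q$, and the fact that they are disjoint or equal according to the base, appear there in a different notation.
\item Proposition \ref{p41} restates the characterization of $\uuu$ found in \cite{KL,DKL1}. The sequences with a tail $(u\overline u)^\infty$ behind its proof go back to \cite{KL}; see also \cite[Lemma 5.2]{DKL2}. Here these tails are produced by the intermediate value theorem.
\end{enumerate}
\end{remarks}

In Section \ref{s2} we introduce the map and list the expansions of the points of $\vv_q$. Section \ref{s3} contains the translation argument, and Section \ref{s4} the description of $\uuu$. The results stated above are deduced in Sections \ref{s5} and \ref{s6}. Section \ref{s7} collects the notation.

\section{Preliminary results on $\uu_q$ and $\vv_q$}\label{s2}

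In Sections \ref{s2}--\ref{s4} we fix $q\in(1,M+1)$ and put
\begin{equation*}
L:=\frac{M}{q-1}>1\qtq{and}\theta:=\ell(1)=L-1>0.
\end{equation*}
The \emph{remainders} of $x$ along the digits $c_1,c_2,\ldots$ are $x_0:=x$ and $x_n:=qx_{n-1}-c_n$, so that
\begin{equation*}
x=\sum_{i=1}^n\frac{c_i}{q^i}+\frac{x_n}{q^n}.
\end{equation*}
Thus $(c_i)$ is an expansion of $x$ if and only if all remainders lie in $[0,L]$, and then $x_n=\pi_q(c_{n+1}c_{n+2}\cdots)$. An expansion of $x\in(0,L)$ is doubly infinite if and only if all remainders lie in $(0,L)$.

Since $L>1$ and $qL=M+L$, the intervals $[d,d+L]$, $d=0,\ldots,M$, cover $[0,qL]$, and their interiors cover $(0,qL)$. Hence a remainder in $[0,L]$ can be kept in $[0,L]$ forever by a suitable choice of the following digits, and the same is true for $(0,L)$. In particular $1$ has a doubly infinite expansion, so that $q\in\vv$ if and only if $1\in\vv_q$.

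There are at least two digits $d$ with $qx-d\in(0,L)$ if and only if $x$ lies in one of the (possibly overlapping) \emph{holes}
\begin{equation*}
H_j:=\left(\frac jq,\frac{j+\theta}{q}\right),\quad j=1,\ldots,M.
\end{equation*}
Let $D:=J_q\setminus(H_1\cup\cdots\cup H_M)$. The points of $D$ with exactly $d$ holes on their left form the set
\begin{equation}\label{e21}
I_d=\set{x\in J_q\ :\ qx-d\ge\theta\text{ if }d>0,\text{ and }qx-d\le1\text{ if }d<M}.
\end{equation}
So $D$ is the disjoint union of the compact intervals $I_0,\ldots,I_M$, some of which may be empty or degenerate. We define a continuous map $T:D\to J_q$ by
\begin{equation*}
Tx:=qx-d\qtq{for}x\in I_d.
\end{equation*}
It fixes $0$ and $L$, and it maps $D\cap(0,L)$ into $(0,L)$. We also have the symmetry
\begin{equation*}
\ell(I_d)=I_{M-d}\qtq{and}T\circ\ell=\ell\circ T.
\end{equation*}

\begin{definition}
A point $x$ \emph{survives} if $T^nx\in D$ for all $n\ge0$. Its \emph{itinerary} $(c_i)$ is then defined by $T^{i-1}x\in I_{c_i}$. We say that $x$ has, at time $n\ge1$,
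\begin{itemize}
\item an \emph{upper contact} if $c_n<M$ and $T^nx=1$;
\item a \emph{lower contact} if $c_n>0$ and $T^nx=\theta$.
\end{itemize}
\end{definition}

The itinerary is an expansion of $x$, with remainders $T^nx$. At an upper (lower) contact, $T^{n-1}x$ is an endpoint of $I_{c_n}$, and a hole lies immediately above (below) it.

\begin{examples}
Let $M=1$, so that the only hole is $(1/q,1/(q^2-q))$.
\begin{enumerate}[\upshape (i)]
\item If $q^3=q^2+q+1$, then the orbit of $1$ is $1\mapsto q-1\mapsto1/q\mapsto1$. It has upper contacts only.
\item If $q^2=q+1$, then the hole is $(1/q,1)$, and $T$ exchanges its endpoints. The orbit of $1$ has contacts of both kinds.
\end{enumerate}
\end{examples}

\begin{lemma}\label{l21}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $\vv_q$ is the set of surviving points. In particular, it is compact.
\item If $x\in\vv_q$ has itinerary $(c_i)$, then its other expansions are exactly the sequences
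\begin{align*}
&(c_1\cdots c_n)^+0^\infty,&&\text{where $x$ has an upper contact at time $n$},\\
&(c_1\cdots c_n)^-M^\infty,&&\text{where $x$ has a lower contact at time $n$}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points $0$ and $L$ survive and have unique expansions. Let $0<x<L$. As long as the orbit of $x$ stays in $D$, the digit used by $T$ is the only one that keeps the remainder in $(0,L)$. So if $x$ survives, its itinerary is its only doubly infinite expansion. If the orbit reaches a hole, then two digits keep the remainder in $(0,L)$, and each choice can be continued to a doubly infinite expansion. Finally, $\bigcap_{n\ge0}T^{-n}(D)$ is compact because $D$ is compact and $T$ is continuous.
\medskip

(ii) Let $(e_i)$ be an expansion of $x$ that first differs from $(c_i)$ at the index $n$. Its $n$th remainder is $T^nx+c_n-e_n\in[0,L]$. If $e_n>c_n$, then $c_n<M$, and hence $T^nx\le1$ by \eqref{e21}. This forces $T^nx=1$ and $e_n=c_n+1$. The remainder is then $0$, so all later digits vanish. The case $e_n<c_n$ is symmetric. Conversely, the listed sequences are expansions of $x$, because the $n$th remainder along them is $0$ or $L$, respectively.
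\end{proof}

The listed sequences are pairwise distinct, and those larger than $(c_i)$ are finite. Hence the itinerary of $x\in\vv_q$ is $a(x,q)$. It is also $b(x,q)$ if there is no upper contact, whereas
\begin{equation}\label{e22}
b(x,q)=(c_1\cdots c_n)^+0^\infty\quad\text{if the first upper contact occurs at time $n$}.
\end{equation}
Therefore $A_q$ is the set of points of $\vv_q$ with an upper contact, and $C_q:=\ell(A_q)$ is the set of those with a lower contact. Both sets are countable by \eqref{e22}, and
\begin{equation}\label{e23}
\vv_q\setminus\uu_q=A_q\cup C_q,\qquad B_q=C_q\setminus A_q.
\end{equation}
If $1\in\vv_q$, then $1$ and $\theta$ have the itineraries $\alpha$ and $\overline\alpha$. Moreover $\alpha_1>0$, because $I_0=[0,1/q]$.

\begin{lemma}\label{l22}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $1\notin\vv_q$, then $A_q=C_q=\varnothing$.
\item If $1\in C_q$, then $A_q=C_q$.
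\item If $1\notin C_q$, then $A_q\cap C_q=\varnothing$.
\item The number of expansions of each $x\in\vv_q\setminus\uu_q$ is $2$ if $1\in\uu_q$, and $\aleph_0$ if $1\in\vv_q\setminus\uu_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) and (ii) After an upper contact an orbit continues as the orbit of $1$. Hence $A_q=\varnothing$ in the first case, and $A_q\subseteq C_q$ in the second. Now apply $\ell$.
\medskip

(iii) Suppose that some $x$ has an upper contact at time $m$ and a lower contact at time $n$. We show that $1\in C_q$. Replacing $x$ by $\ell(x)$ if necessary, we may assume that $m\le n$. If $m<n$, then $1=T^mx$ has a lower contact at time $n-m$. If $m=n$, then $1=\theta$ is the unique fixed point of $\ell$. Since $T$ commutes with $\ell$, it follows that $T1=\theta$, and this is a lower contact because $\alpha_1>0$.
\medskip

(iv) If $1\in\uu_q$, then $1$ and $\theta$ have no contacts. So $x$ has a contact at only one time, and by (iii) it is of only one kind. If $1\in\vv_q\setminus\uu_q$, then both $1$ and $\theta$ have contacts, so every contact of $x$ is followed by a later one. In both cases Lemma \ref{l21} (ii) gives the number of expansions.
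\end{proof}

\section{A lemma on density}\label{s3}

To find points of $\vv_q$ near $x$, we move $x$ to the right until one of its first $n$ iterates touches a hole.

\begin{lemma}\label{l31}
Assume that $1\in\vv_q$, and let $x\in\vv_q$ have itinerary $(c_i)$.
\begin{enumerate}[\upshape (i)]
\item If $x\in A_q$, then $(x,x+\varepsilon)\cap\vv_q=\varnothing$ for some $\varepsilon>0$.
\item If $x\notin A_q$ and $x\ne L$, then there are points $y\in A_q$, $y>x$, arbitrarily close to $x$. They can be chosen so that, for some $m\ge1$ depending on $y$, we have $T^my=1$ and the itinerary of $y$ begins with $c_1\cdots c_m$.
\end{enumerate}
By reflection, the same holds on the left of $x$, with $C_q$, $0$, $\theta$ in place of $A_q$, $L$, $1$.
\end{lemma}

\begin{proof}
(i) Let $x$ have an upper contact at time $n$. Since $T$ is continuous and the $I_d$ are disjoint compact sets, the itinerary of every $y\in\vv_q$ close enough to $x$ begins with $c_1\cdots c_n$. As $c_n<M$, we get $1\ge T^ny=1+q^n(y-x)$, that is, $y\le x$.
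\medskip

(ii) The sequence $(c_i)$ is doubly infinite and differs from $M^\infty$, so $c_n<M$ for arbitrarily large $n$. Fix such an $n$, and put
\begin{equation*}
t:=\min\set{q^{-i}(1-T^ix)\ :\ 1\le i\le n,\ c_i<M}.
\end{equation*}
Then $t\le q^{-n}$, and $t>0$ because $x$ has no upper contact. The numbers $y_i:=T^ix+q^it$, $0\le i\le n$, satisfy $y_{i-1}=(c_i+y_i)/q$. Since $y_n\in[0,1]$, they all lie in $J_q$. For $1\le i\le n$ we have
\begin{equation*}
y_i\ge T^ix\ge\theta\quad\text{if }c_i>0,\qquad y_i\le1\quad\text{if }c_i<M.
\end{equation*}
Hence $y_{i-1}\in I_{c_i}$ and $Ty_{i-1}=y_i$. Let $y:=y_0=x+t$, and let $m$ be an index at which the minimum is attained. Then $c_m<M$ and $T^my=1$. Since $1$ survives, so does $y$, and $y\in A_q$.
\end{proof}

\begin{corollary}\label{c32}
If $1\in\vv_q$, then each of $A_q$ and $C_q$ is countably infinite and dense in $\vv_q$, and $A_q\cap C_q$ is the set of isolated points of $\vv_q$.
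\end{corollary}

\begin{proof}
The points of $A_q\cap C_q$ are isolated from both sides by Lemma \ref{l31} (i). By Lemma \ref{l31} (ii), every point of $\vv_q\setminus\set{L}$ lies in the closure of $A_q$. So does $L$, because $L\in\uu_q$ is a limit of smaller points of $C_q$. Thus $A_q$ is dense in $\vv_q$. It is infinite because it does not contain $0$. By symmetry the same holds for $C_q$. Finally, an isolated point of $\vv_q$ belongs to every dense subset, hence to $A_q\cap C_q$.
\end{proof}

\section{The set of bases $\uuu$}\label{s4}

Lemma \ref{l22} and Corollary \ref{c32} already give a trichotomy, according to whether $1\notin\vv_q$, $1\in C_q$ or $1\in\vv_q\setminus C_q$. It remains to identify the bases of the third kind. The answer is known \cite{KL,DKL1}; we prove it in order to keep the paper self-contained.

\begin{proposition}\label{p41}
A base $q\in(1,M+1)$ belongs to $\uuu$ if and only if $1\in\vv_q\setminus C_q$.
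\end{proposition}

\begin{proof}
The symbols $T$, $\ell$, $\theta$ and $\alpha$ always refer to $q$. For another base $p\in(1,M+1)$ we write $\theta_p:=M/(p-1)-1>0$.
\medskip

\emph{Necessity.} Let $w$ be a word of length $n$ whose last digit is positive. If
\begin{equation}\label{e41}
\pi_p(w0^\infty)\le1\le\pi_p(w^-M^\infty),
\end{equation}
then the remainders of $1$ in base $p$ after $w$ and $w^-$ are numbers $r\ge0$ and $r+1\le M/(p-1)$. So both words can be continued to expansions of $1$, and $p\notin\uu$. The outer terms of \eqref{e41} are continuous decreasing functions of $p$, and the right one exceeds the left one by $p^{-n}\theta_p>0$.

If $1\notin\vv_q$, then $T^i1\in H_j$ for some $i\ge0$ and some $j$. Let $w$ consist of the $i$ digits used by $T$ up to that point, followed by $j$. Both inequalities in \eqref{e41} are strict for $p=q$, so they hold for all $p$ near $q$. Hence $q\notin\uuu$.

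If $1\in C_q$, then by Lemma \ref{l22} (ii) the point $1$ has a lower contact at some time $i$ and an upper contact at some time $j$. For $w=\alpha_1\cdots\alpha_i$ the right inequality in \eqref{e41} is an equality at $p=q$, so \eqref{e41} holds for all $p\le q$ near $q$. For $w=(\alpha_1\cdots\alpha_j)^+$ the left inequality is an equality at $p=q$, so \eqref{e41} holds for all $p\ge q$ near $q$. Again $q\notin\uuu$.
\medskip

\emph{Sufficiency.} Let $1\in\vv_q\setminus C_q$. We may assume that $q\notin\uu$. Then $1$ has an upper contact, so it is a periodic point of $T$.

We first find periodic points $y\in\uu_q$, $y<1$, arbitrarily close to $1$. By the reflected form of Lemma \ref{l31} (ii), there are points $z<1$ of $\vv_q$, arbitrarily close to $1$, such that for some $m\ge1$ we have $T^mz=\theta$ and the itinerary of $z$ begins with $\alpha_1\cdots\alpha_m$. By induction, $T^{i-1}$ is an increasing affine map of $[z,1]$ into the interval $I_{\alpha_i}$ for $i=1,\ldots,m$. The function $\ell\circ T^m$ is thus continuous and strictly decreasing on $[z,1]$, and it equals $1$ at $z$. Hence it has a fixed point $y\in(z,1)$. As $T^my=\ell(y)$, we have $T^{2m}y=y$, and the orbit of $y$ consists of $y,\ldots,T^{m-1}y$ and their reflections. These are interior points of the intervals $I_d$. So $y$ has no contacts, and $y\in\uu_q$.

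Let $(e_i)$ be the itinerary of $y$. The orbits of $1$ and $y$ are finite, and $1$ has no lower contact. We may therefore fix $y$ so close to $1$, and then $\delta>0$ so small, that
\begin{equation}\label{e42}
\begin{aligned}
T^i1-(1-y)&\ge\theta+\delta&&\text{if }\alpha_i>0,\\
T^iy&\ge\theta+\delta&&\text{if }e_i>0,\\
T^iy&\le1-\delta&&\text{if }e_i<M.
\end{aligned}
\end{equation}
For a large $N$ with $T^N1=1$, put $c:=\alpha_1\cdots\alpha_Ne_1e_2\cdots$ and $r_i(p):=\pi_p(c_{i+1}c_{i+2}\cdots)$. Then
\begin{equation}\label{e43}
r_i(q)=
\begin{cases}
T^i1-q^{i-N}(1-y)&\text{if }0\le i\le N,\\
T^{i-N}y&\text{if }i>N.
\end{cases}
\end{equation}
In particular $\pi_q(c)<1$. On the other hand, for each fixed $s\in(1,q)$ we have $\pi_s(c)\to\pi_s(\alpha)>1$ as $N\to\infty$. Hence, for large $N$, there is a unique $p=p_N\in(1,q)$ with $\pi_p(c)=1$, and $p_N\to q$. Take $N$ so large that $\theta_p-\theta<\delta$. Comparing the series termwise, we get
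\begin{equation*}
0\le r_i(p)-r_i(q)\le\frac{M}{p-1}-\frac{M}{q-1}<\delta\qtq{for all}i.
\end{equation*}
By \eqref{e42} and \eqref{e43} it follows that $r_i(p)>\theta_p$ whenever $c_i>0$, and that $r_i(p)<1$ whenever $c_i<M$ and $i>N$. If $c_i<M$ and $i\le N$, then also
\begin{equation*}
0\le r_i(p)=p^i\Bigl(1-\sum_{j=1}^i\frac{\alpha_j}{p^j}\Bigr)<q^i\Bigl(1-\sum_{j=1}^i\frac{\alpha_j}{q^j}\Bigr)=T^i1\le1.
\end{equation*}
Another expansion of $1$ in base $p$, first differing from $c$ at the index $i$, would thus have its $i$th remainder below $0$ or above $\theta_p+1=M/(p-1)$. This is impossible. So $p_N\in\uu$ for all such large $N$, and $q\in\uuu$.
\end{proof}

Since $M+1\in\uu\cap\vv$, the proposition shows in particular that $\uuu\subseteq\vv$.

\section{Proof of Theorem \ref{t1} and Proposition \ref{p1}}\label{s5}

In the integer base $q=M+1$ we have $\alpha=M^\infty$. The fractions $j/q^n\in(0,1)$ have exactly two expansions, of the forms $w0^\infty$ and $w^-M^\infty$, and all other points of $[0,1]$ have exactly one. All assertions follow in this case.

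Now let $q\in\uuu\setminus\set{M+1}$. Proposition \ref{p41} and Lemma \ref{l22} (iii) give
\begin{equation}\label{e51}
1\in\vv_q\qtq{and}A_q\cap C_q=\varnothing.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) By \eqref{e51} and Corollary \ref{c32}, the compact set $\vv_q$ has no isolated points. Hence $\vv_q\setminus\set{x}$ is open and dense in $\vv_q$ for each of the countably many $x\in\vv_q\setminus\uu_q$. The intersection of these sets is $\uu_q$, which is therefore dense in $\vv_q$ by Baire's theorem.
\medskip

(ii) This follows from \eqref{e23} and Corollary \ref{c32}.
\medskip

(iii) This is Lemma \ref{l22} (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Part (i) was settled above.
\medskip

(ii) By \eqref{e23} and \eqref{e51} we have $B_q=C_q=\ell(A_q)$, and Corollary \ref{c32} gives the density. A point of $B_q$ has no upper contact, so its greedy expansion is its itinerary. After a lower contact this continues as the itinerary $\overline\alpha$ of $\theta$.
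\medskip

(iii) By \eqref{e22} the first upper contact of $x$ occurs at time $n$, and by \eqref{e51} there is no lower contact. By Lemma \ref{l21} (ii), every expansion other than $b(x,q)$ begins with $(b_1\cdots b_n)^-$. The remainder after this word is $1$, so its continuations are exactly the expansions of $1$. The assertion on $B_q$ follows from (ii).
\end{proof}

\section{Proof of Theorems \ref{t2}, \ref{t3} and Corollary \ref{c1}}\label{s6}

The following lemma is needed only to put the list of Lemma \ref{l21} (ii) into the form given in Theorem \ref{t2} (iv).

\begin{lemma}\label{l61}
Let $q\in\vv\setminus\set{M+1}$.
\begin{enumerate}[\upshape (i)]
\item We have $\theta\le1$, that is, $q\ge1+M/2$. Equality holds if and only if $M$ is even and $q=\min\vv$.
\item If $q\notin\uuu$, then the integer $k$ exists, and it is the time of the first lower contact of $1$.
\end{enumerate}
\end{lemma}

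\begin{proof}
(i) We have $\theta\le T1\le1$. Indeed, the first inequality holds because $\alpha_1>0$. The second holds by \eqref{e21} if $\alpha_1<M$, and because $q<M+1$ if $\alpha_1=M$. If $\theta=1$, then $T1=1$, so $1+M/2=q=\alpha_1+1$ is an integer and $M$ is even. Conversely, if $M$ is even, then in base $1+M/2$ we have $I_{M/2}=\set{1}$ and $T1=1$. So this base belongs to $\vv$, and by the inequality just proved it is the smallest element of $\vv$.
\medskip

(ii) We have $T^i1\ge\theta$ for all $i\ge0$, with strict inequality if $i\ge1$ and $\alpha_i=0$. This follows by induction from (i): use \eqref{e21} if $\alpha_i>0$, and $T^i1=qT^{i-1}1$ if $\alpha_i=0$. Hence $1$ has a lower contact at time $i\ge1$ if and only if $T^i1=\theta$, that is, $\alpha_{i+1}\alpha_{i+2}\cdots=\overline\alpha$. Such a time exists by Proposition \ref{p41}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
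We have $q<M+1$, and $1\in C_q$ by Proposition \ref{p41}. Hence $\vv_q\setminus\uu_q=A_q=C_q$ by \eqref{e23} and Lemma \ref{l22} (ii).
\medskip

(i) and (ii) By Corollary \ref{c32}, the set $\vv_q\setminus\uu_q$ is countably infinite, dense in $\vv_q$, and equal to the set of isolated points of $\vv_q$. In particular it is discrete and open in the compact set $\vv_q$. So $\uu_q$ is closed.
\medskip

(iii) This follows from $\vv_q\setminus\uu_q=A_q$ and Lemma \ref{l22} (iv).
\medskip

(iv) By \eqref{e22}, the first upper contact of $x$ occurs at time $n$, and the itinerary of $x$ is $(c_i)=(b_1\cdots b_n)^-\alpha$. Since $T^nx=1$, the expansions beginning with $c_1\cdots c_n$ are those in (a). There are $\aleph_0$ of them, by (iii) applied to the point $1$. By Lemma \ref{l21} (ii), the remaining expansions are $b(x,q)$ and the sequences $(c_1\cdots c_j)^-M^\infty$, where $x$ has a lower contact at time $j\le n$.

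There is a lower contact at time $n$ if and only if $\theta=1$ and $c_n=b_n-1>0$. By Lemma \ref{l61} (i) this gives (b).

Suppose that there is a lower contact at time $j<n$. By Lemma \ref{l61} (ii) and symmetry, the first upper contact of $T^jx=\theta$ occurs at time $k$. Hence $j=n-k$ and $c_{j+1}\cdots c_n=\overline{\alpha_1\cdots\alpha_k}$. Together with $b_j=c_j>0$, this is \eqref{e11}. Conversely, \eqref{e11} implies that $c_{n-k}>0$ and
\begin{equation*}
T^{n-k}x=\pi_q(\overline{\alpha_1\cdots\alpha_k}\,\alpha)=\pi_q(\overline\alpha)=\theta,
\end{equation*}
so there is a lower contact at time $n-k$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $q<M+1$ and $1\notin\vv_q$. Hence $\uu_q=\vv_q$ by \eqref{e23} and Lemma \ref{l22} (i), and this set is closed by Lemma \ref{l21} (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $q\in\uuu$, then $1\in\vv_q=\uuuq\ne\uu_q$ by Theorem \ref{t1}. If $q\notin\uuu$, then $\uu_q$ is closed by Theorems \ref{t2} and \ref{t3}, and it does not contain $1$ because $q\notin\uu$.
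\end{proof}

\section{List of terminology and notation}\label{s7}

\begin{itemize}
\item Section \ref{s1}
\begin{itemize}
\item $\pi_q$, $J_q$; the reflections $\overline c$ and $\ell(x)$; the words $w^+$ and $w^-$
\item finite, infinite and doubly infinite sequences; $b(x,q)$, $a(x,q)$, $\alpha$, $k$
\item the sets of numbers $\uu_q$, $\vv_q$, $A_q$, $B_q$ and the sets of bases $\uu$, $\uuu$, $\vv$
\end{itemize}
\item Section \ref{s2}
\begin{itemize}
\item $L=M/(q-1)$ and $\theta=L-1$; remainders
\item the holes $H_j$, the intervals $I_d$, their union $D$, and the map $T$
\item surviving points, itineraries, upper and lower contacts
\item $C_q=\ell(A_q)$: the points of $\vv_q$ with a lower contact
\end{itemize}
\end{itemize}

\end{document}
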